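# Topology of the ground state of two condensates in arbitrary harmonic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Thomas-Fermi ground states of a binary Bose-Einstein condensate in which each species has its own harmonic trap, with arbitrary frequencies, axes and center. We prove that each cloud is a ball, a shell, a solid torus or a pair of balls, and that one of the two is a ball except in a single borderline case. For repulsive mixtures, the shapes that can occur are fixed by the couplings and the ratios of the trap curvatures, whatever the gravitational sag. At fixed atom number of one species, its shell, torus and pair occupy three intervals of the other atom number, always in this order, with end points given by explicit integrals. For attractive mixtures, any nonzero sag allows a split configuration that is absent from earlier classifications.

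## I. Introduction

Double condensates were first produced in magnetic traps [1,2], where the two species feel potentials of the same shape. In optical and hybrid traps this need not be so. In the Rb-Cs experiment of Ref. [3], for instance, the two potentials have different centers and different aspect ratios [4]. The topology of the clouds is also of direct interest, since mixtures offer a route to shell-shaped condensates [5].

The Thomas-Fermi (TF) ground states in concentric traps were described in Refs. [6,7], and the isotropic miscible case was completed in Ref. [8]. Riboli and Modugno [9] included gravity and a tilted trap. They mapped both potentials to spherical ones and listed the resulting configurations; related formulas appear in Ref. [10]. This reduction requires proportional curvature matrices, and the configuration belonging to given atom numbers has to be found by trial. For general potentials, Ref. [11] gives criteria for miscibility and for the position of domain walls, mainly in one dimension. Reference [12] compares three prescribed interface geometries in axisymmetric traps. To our knowledge, no classification exists for two general harmonic traps.

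Here we give such a classification, prove that it is complete, and determine in advance which shape belongs to which atom numbers. The main tool is the classical canonical form of a pair of quadratic forms [13,14]. Pencils of quadrics have been used to compute the homology of sets defined by quadratic inequalities [15] and to classify the relative positions of two ellipsoids [16]. The new results are the classification of the condensates (Theorems 1 and 3) and the ordered phase diagram in the atom numbers (Theorem 2).

Section II defines the model. Section III contains the classification, the phase diagram and some examples. The appendices treat the normalization integrals and the relation to the Gross-Pitaevskii (GP) equations.

## II. The model

The condensate wave functions obey

$$
\Big[-\frac{\hbar^2\nabla^2}{2m_i}+U_i+u_{ii}|\psi_i|^2+u_{12}|\psi_{i'}|^2\Big]\psi_i=\tilde\mu_i\psi_i ,\tag{1}
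$$

where $i=1,2$, $i'$ is the other species, and $u_{11},u_{22}>0$. Each $U_i$ is any quadratic polynomial with positive definite Hessian $H_i$. Gravity and field gradients are thus included.

As in Ref. [11], we set

$$
\rho_i=\sqrt{u_{ii}}\,|\psi_i|^2,\qquad V_i=\frac{U_i-\min U_i}{\sqrt{u_{ii}}},\qquad \kappa=\frac{u_{12}}{\sqrt{u_{11}u_{22}}}.
$$

We then make two changes of coordinates, neither of which affects topology:

(i) an affine map that makes $V_1$ spherical and centers it at the origin;

(ii) a rotation that diagonalizes $V_2$.

The result is

$$
V_1=|\mathbf x|^2,\qquad V_2=\sum_{j=1}^3a_j(x_j-\delta_j)^2,\qquad a_1\ge a_2\ge a_3>0 .\tag{2}
$$

The $a_j$ are the eigenvalues of $\sqrt{u_{11}/u_{22}}\,H_1^{-1}H_2$, and $\boldsymbol\delta$ is the relative sag. The setting of Refs. [9,10] is $a_1=a_2=a_3$. We write $N_i=\int\rho_i\,d^3x>0$ in the new coordinates; these are fixed multiples of the atom numbers.

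We assume $\kappa>-1$, since the mixture collapses for $\kappa<-1$. If $\kappa\ge1$ we also assume $V_1\not\equiv V_2$, since otherwise the TF energy does not determine how the two species share the cloud. Finally, $\bar\kappa=\min(\kappa,1)$.

## III. Thomas-Fermi approximation

Without the kinetic term, the ground state minimizes

$$
\mathcal E=\int\big[V_1\rho_1+V_2\rho_2+e(\rho)\big]d^3x,\qquad e(\rho)=\tfrac12(\rho_1^2+\rho_2^2)+\kappa\rho_1\rho_2 ,
$$

over $\rho_i\ge0$ at fixed $N_1,N_2$.

### A. General considerations

For $\mu=(\mu_1,\mu_2)$ let $q_i=\mu_i-V_i$, and let $E_i=\{q_i>0\}$ be the corresponding open ellipsoid. Maximizing $q\cdot\rho-e(\rho)$ over $\rho_1,\rho_2\ge0$ gives $\rho_1=f(q_1,q_2)$ and $\rho_2=f(q_2,q_1)$. With $w=(q_1-\kappa q_2)/(1-\kappa^2)$,

$$
f(q_1,q_2)=\begin{cases}\max\{0,q_1,w\},&-1<\kappa\le0,\\ \max\{0,\min(q_1,w)\},&0<\kappa<1,\\ q_1\ \text{if } q_1>\max(q_2,0),\ \text{else } 0,&\kappa\ge1.\end{cases}\tag{3}
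$$

The maximizer is unique except where $\kappa\ge1$ and $q_1=q_2>0$, which is a set of zero volume.

A standard duality argument shows that Eq. (3) is the ground state. Let $G(\mu)=\int\max_\rho[q\cdot\rho-e(\rho)]\,d^3x$. This function is convex and differentiable, and its gradient is the pair $N(\mu)$ of atom numbers of Eq. (3). It is nonnegative and grows at least like $(\max_i\mu_i)^{7/2}$. Hence, for given $N_1,N_2>0$, the function $N\cdot\mu-G(\mu)$ has a maximum, at which $N(\mu)=N$. Every admissible density satisfies $\mathcal E-\mu\cdot N\ge-G(\mu)$, with equality only for Eq. (3).

The ground state is therefore unique. So is $\mu$, because $\mu_i=V_i+\rho_i+\kappa\rho_{i'}$ wherever $\rho_i>0$.

We call $C_i=\{\rho_i>0\}$ the *cloud* of species $i$. For $\kappa>0$ we have $C_i\subset E_i$, and the regions occupied by species 1 are described by the ratio $r=q_2/q_1$ on $E_1$:

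$$
C_1=\{r<1/\bar\kappa\},\qquad C_1\cap C_2=\{\bar\kappa<r<1/\bar\kappa\},\qquad P_1=\{r<\bar\kappa\}.\tag{4}
$$

Here $P_1$ is the region of pure species 1.

### B. Topology of spatial configurations

In this subsection and the next, $\kappa>0$. We write $B$ for an open ball and

$$
T_p=S^{p-1}\times\mathbb R^{4-p}\quad(p=1,2,3),\qquad T_0=\emptyset .
$$

Thus $T_1$ is a pair of balls, $T_2$ a solid torus and $T_3$ a shell. The symbol $\cong$ means homeomorphic.

We call a point of the closed ellipsoid $\bar E_1$ a *pole*, with value $\lambda$, if $q_2-\lambda q_1$ and its gradient both vanish there. A pole inside $E_1$ is a critical point of $r$. To study poles we use the quadratic forms $Q_i(x_0,\mathbf x)=x_0^2\,q_i(\mathbf x/x_0)$ on $\mathbb R^4$. The form $Q_1=\mu_1x_0^2-|\mathbf x|^2$ has Lorentz signature.

**Lemma 1.** *All poles have the same value $\lambda_*$.*

*Proof.* Suppose the poles $\mathbf x,\mathbf x'$ have values $\lambda\ne\lambda'$, and let $X=(1,\mathbf x)$, $X'=(1,\mathbf x')$. The bilinear forms satisfy $Q_2(X,\cdot)=\lambda Q_1(X,\cdot)$, and likewise for $X'$. Hence $Q_1(X,X')=\mu_1-\mathbf x\cdot\mathbf x'=0$. Since $|\mathbf x|^2,|\mathbf x'|^2\le\mu_1$, this forces $X=X'$. Then $Q_1(X,\cdot)=0$, which is impossible. ∎

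When a pole $\mathbf x_*$ exists,

$$
q_2-\lambda_*q_1=-\sum_j(a_j-\lambda_*)(x_j-x_{*j})^2 ,\tag{5}
$$

and we define $p=\#\{j:a_j>\lambda_*\}$ and $p'=\#\{j:a_j<\lambda_*\}$.

**Lemma 2.** *There are global coordinates $\xi$ on $E_1$ in which $r$ has one of the following forms.*

*(a) $r=\lambda_*+\sum_jc_j\xi_j^2$ on $\mathbb R^3$. This holds exactly when there is a pole inside $E_1$.*

*(b) $r=\lambda_*+\sum_jc_j\xi_j^2$ on the half-space $\xi_1>0$, with $c_1=\pm1$. There is then a pole on $\partial E_1$.*

*(c) $r=\xi_1$ on $\mathbb R^3$.*

*In (a) and (b), $p$ of the $c_j$ are negative and $p'$ are positive.*

*Proof.* We use the canonical form of a pair of real quadratic forms, the first of which is Lorentzian [13,14]. It states that, for a real number $\lambda$ and suitable linear coordinates, one of four cases holds:

| Type | $Q_1$ | $Q_2-\lambda Q_1$ |
|---|---|---|
| I | $t^2-y_1^2-y_2^2-y_3^2$ | $c_1y_1^2+c_2y_2^2+c_3y_3^2$ |
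| II | $uv-y_2^2-y_3^2$ | $\pm u^2+c_2y_2^2+c_3y_3^2$ |
| III | $uv-y_2^2-y_3^2$ | $uy_2+c_3y_3^2$ |
| IV | $uv-y_2^2-y_3^2$ | $\beta(u^2-v^2)+c_2y_2^2+c_3y_3^2,\ \beta>0$ |

The map $\mathbf x\mapsto(1,\mathbf x)/\sqrt{q_1}$ identifies $E_1$ with one sheet of the hyperboloid $Q_1=1$. On this sheet $r=Q_2$.

In type I, the $y_j$ are global coordinates on the sheet and the $t$ axis is an interior pole. This is form (a).

In the other types we take as coordinates $u>0$, $y_2$ and $y_3$, with $v=(1+y_2^2+y_3^2)/u$. Type II is form (b), and the $v$ axis is a boundary pole. In type III, $r$ increases from $-\infty$ to $+\infty$ with $y_2$. In type IV it does so with $u$. In both cases $r$ can replace that coordinate, which gives form (c).

Forms (b) and (c) have no critical point, so they have no interior pole. The signs of the $c_j$ follow from Eq. (5) and Sylvester's law of inertia. ∎

Type III also has a boundary pole, the $v$ axis. Type IV has no pole, and it is the only type for which $\det(Q_2-\lambda Q_1)$ has nonreal roots.

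In form (a) the relative sag has disappeared, even though the two traps have different shapes. This takes the place of the spherical reduction of Ref. [9].

We also need an elementary fact. Let $F$ be a quadratic form on $\mathbb R^n$ with $p$ negative eigenvalues, and consider the set $\{\alpha<F<\beta\}$, where $-\infty\le\alpha<\beta<\infty$.

- If $\alpha<0<\beta$, the set is open and star-shaped, so it is a ball.
- If $\beta\le0$, the set meets exactly those rays on which $F<0$, each in an open interval whose ends depend continuously on the ray. These rays form a set $\cong S^{p-1}\times\mathbb R^{n-p}$. The set is therefore $\cong S^{p-1}\times\mathbb R^{n+1-p}$, and it is empty if $p=0$.

**Theorem 1.** *Let $\kappa>0$.*

*(i) Each cloud is homeomorphic to $B$, $T_1$, $T_2$ or $T_3$.*

*(ii) If $C_1$ is not a ball, there is a pole with $\lambda_*\ge1/\bar\kappa$, and $C_1\cong T_p$. For $\kappa<1$ the overlap is then $\cong T_p$ as well. Conversely, an interior pole with $\lambda_*\ge1/\bar\kappa$ implies $C_1\cong T_p$.*

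*(iii) At least one cloud is a ball, unless $\kappa\ge1$ and $\lambda_*=1$. In that case the interface lies on a cone with its vertex at the pole.*

*Proof.* We apply Lemma 2 to Eq. (4).

In form (a), the elementary fact shows that $C_1$ is a ball if $\lambda_*<1/\bar\kappa$. Otherwise $C_1\cong T_p$, and for $\kappa<1$ so is the overlap. Here $p\ge1$ because $N_1>0$.

In form (b) with $c_1=+1$, both $C_1$ and (for $\kappa<1$) the overlap consist of one interval in $\xi_1$ above each point of the planar set

$$
\{\lambda_*+c_2\xi_2^2+c_3\xi_3^2<1/\bar\kappa\}.
$$

The ends of the intervals are continuous, so both regions are homeomorphic to the product of this set with $\mathbb R$. The product is $B$ if $\lambda_*<1/\bar\kappa$ and $T_p$ otherwise.

In form (b) with $c_1=-1$, and in form (c), $C_1$ consists of a half-line in $\xi_1$ above every point of the plane. It is therefore a ball.

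This proves (ii). Exchanging the species completes (i).

For (iii), suppose $C_2$ is not a ball. Then $q_1-\lambda'q_2$ and its gradient vanish at a point of $\bar E_2$, for some $\lambda'\ge1/\bar\kappa$. At this point $q_1=\lambda'q_2\ge0$, so it is a pole with value $1/\lambda'\le\bar\kappa$. If $C_1$ is not a ball either, Lemma 1 gives $1/\bar\kappa\le\lambda_*\le\bar\kappa$. Hence $\bar\kappa=\lambda_*=1$, and the cone is given by Eq. (5). ∎

The same argument gives the whole pattern. Take $0<\kappa<1$, and suppose that $\partial E_1$ and $\partial E_2$ are not tangent, so that only types I and IV occur. An interior pole with $\lambda_*>0$ lies in both ellipsoids, so form (a) applies to both species. If $\lambda_*\le0$, Eq. (5) shows that the ellipsoids are disjoint. We obtain:

| | $P_1$ | $C_1$ | overlap | $C_2$ | $P_2$ |
|---|---|---|---|---|---|
| no pole | $B$ | $B$ | $B$ | $B$ | $B$ |
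| $\lambda_*\le0$ | $B$ | $B$ | $\emptyset$ | $B$ | $B$ |
| $0<\lambda_*<\kappa$ | $B$ | $B$ | $T_{p'}$ | $T_{p'}$ | $T_{p'}$ |
| $\kappa<\lambda_*<1/\kappa$ | $T_p$ | $B$ | $B$ | $B$ | $T_{p'}$ |
| $\lambda_*>1/\kappa$ | $T_p$ | $T_p$ | $T_p$ | $B$ | $B$ |

At $\lambda_*=\kappa$ or $1/\kappa$, whenever the two adjacent rows differ, the entry other than $B$ applies.

For equal $a_j$ we have $p,p'\in\{0,3\}$. The first row is then the "external overlap" of Ref. [9], the fourth is its "full overlap", and the third and fifth are its "partial overlap".

### C. Dependence on the atom numbers

Theorem 1 is stated in terms of chemical potentials. We now translate it into atom numbers, for species 1. The results for species 2 follow by exchanging the labels.

A pole with value $\lambda$ satisfies $(a_j-\lambda)x_j=a_j\delta_j$. We define

$$
x_j(\lambda)=\frac{a_j\delta_j}{a_j-\lambda},\qquad x_j(\lambda)=0\ \text{ if }\delta_j=0 .\tag{6}
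$$

If $\lambda=a_j$ and $\delta_j=0$, the coordinate $x_j$ of a pole is free, and setting it to zero can only increase $q_1$. The states that have a pole with value $\lambda$ therefore lie on the half-line

$$
\mu_1=V_1(\mathbf x(\lambda))+\tau,\qquad \mu_2=V_2(\mathbf x(\lambda))+\lambda\tau,\qquad\tau\ge0 .\tag{7}
$$

There is an interior pole exactly when $\tau>0$. We write $N_i(\lambda,\tau)$ for the integrals of Eq. (3) along this half-line, and $\nu(\lambda)=N_1(\lambda,0)$.

With $a_4=0$, let

$$
J_p=\{\lambda:\ \max(1/\bar\kappa,a_{p+1})\le\lambda<a_p\},
$$

omitting the left end if Eq. (6) diverges there. By Theorem 1, $C_1\cong T_p$ requires $\lambda\in J_p$, and it holds whenever $\lambda\in J_p$ and $\tau>0$.

If $\lambda>\bar\kappa$ and $E_1\neq\emptyset$, Eq. (5) shows that $C_2$ contains points near the pole, so $N_2>0$. The remaining case is $\lambda=\bar\kappa=1$, which we discard if it gives $N_2=0$.

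**Theorem 2.** *Let $\kappa>0$.*

*(i) The shape $C_1\cong T_p$ occurs for some atom numbers if and only if*

$$
a_p>\max(1/\bar\kappa,\ a_{p+1}).\tag{8}
$$

*This condition does not involve the sag.*

*(ii) At fixed $N_1$, the values of $N_2$ for which $C_1\cong T_p$ form an interval $I_p$, possibly empty. The intervals are ordered as $I_3<I_2<I_1$. Outside them $C_1$ is a ball.*

*(iii) For each $\lambda$ in $K_p=\{\lambda\in J_p:\nu(\lambda)\le N_1\}$, the equation $N_1(\lambda,\tau)=N_1$ has one solution $\tau(\lambda)$. The set $K_p$ is an interval. Up to its end points, $I_p$ is the image of $K_p$ under the increasing function $N_2(\lambda,\tau(\lambda))$.*

*(iv) Let $\nu_p=\inf_{J_p}\nu$. The interval $I_p$ is empty for $N_1<\nu_p$ and nonempty for $N_1>\nu_p$. For a fixed direction of the sag, $\nu_p\propto|\boldsymbol\delta|^5$.*

*Proof.* Condition (8) says that $J_p$ is nonempty, which proves (i). The rest takes three steps.

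*Step 1: one state for each $\lambda$.* Appendix A shows that $N_1(\lambda,\tau)$ increases strictly to infinity with $\tau$. Hence $\tau(\lambda)$ exists and is unique for $\lambda\in K_p$. It is continuous because $N_1(\lambda,\tau)$ is jointly continuous.

*Step 2: $K_p$ is an interval.* If $\boldsymbol\delta=0$, then $\nu=0$ and $K_p=J_p$. Otherwise

$$
v(\lambda)=V_1(\mathbf x(\lambda))=\sum_j\frac{a_j^2\delta_j^2}{(a_j-\lambda)^2}
$$

is strictly convex on $J_p$. Since $\nabla V_2=\lambda\nabla V_1$ at $\mathbf x(\lambda)$, the curve $\tau=0$ in the $\mu$ plane has velocity $v'(\lambda)\,(1,\lambda)$. It is thus tangent to the half-line (7).

By Appendix A, $N_1(\mu)$ is differentiable on this curve for $\lambda$ in the interior of $J_p$, and $\partial_\tau N_1(\lambda,0)>0$. Therefore

$$
\nu'(\lambda)=v'(\lambda)\,\partial_\tau N_1(\lambda,0)
$$

has the sign of $v'$. So $\nu$ first decreases strictly and then increases strictly, and either part may be absent. It follows that $K_p$ is an interval and that $\tau(\lambda)>0$ in its interior.

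*Step 3: $N_2$ increases with $\lambda$.* Take two states $\mu,\mu'$ with the same $N_1$ and with pole values $\lambda<\lambda'$ in $K_3\cup K_2\cup K_1$. Suppose that $\mu_2\ge\mu_2'$.

Move from $\mu'$ along its half-line, with increasing $\tau$, to the point $\mu''$ where $\mu_2''=\mu_2$. By Step 1, $N_1(\mu'')\ge N_1(\mu)$. By Eq. (3), $N_1$ increases strictly with $\mu_1$ wherever it is positive, so $\mu_1''\ge\mu_1$.

The half-line from $\mu''$ thus starts at the same height as the one from $\mu$ and not to its left, and it is steeper. The two must meet. At the meeting point there would be poles with two different values, contradicting Lemma 1. Hence $\mu_2<\mu_2'$.

Convexity of $G$ gives $(N-N')\cdot(\mu-\mu')\ge0$, so $N_2\le N_2'$. Equality is excluded because $N$ determines $\mu$.

These steps prove (ii) and (iii), since $J_3<J_2<J_1$. They also give the threshold in (iv). Its scaling follows from $\mathbf x\to s\mathbf x$, $\boldsymbol\delta\to s\boldsymbol\delta$, $\mu\to s^2\mu$, under which $N_i\to s^5N_i$. ∎

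The shape of a cloud can therefore be found without trying configurations:

i) compute the $a_j$ and use Eq. (8) to list the allowed shapes;

ii) solve the scalar equation $\nu(\lambda)=N_1$, which has at most two roots in each $J_p$, to obtain $K_p$;

iii) evaluate $N_2(\lambda,\tau(\lambda))$ at the ends of $K_p$, as limits if necessary, and compare with the given $N_2$.

### D. Attractive mixtures

For $-1<\kappa\le0$, Eq. (3) gives

$$
C_1=E_1\cup E_1',\qquad E_1'=\{q_1+|\kappa|q_2>0\}.
$$

Both sets are open ellipsoids, possibly empty. We define

$$
m(s)=\min_{\mathbf x}(V_1+sV_2)=\sum_j\frac{s\,a_j\delta_j^2}{1+sa_j}.
$$

**Theorem 3.** *For $-1<\kappa\le0$, each cloud is a ball or a pair of balls, and at least one is a ball. The cloud $C_1$ is a pair exactly when*

$$
\mu_1>0,\qquad \mu_1+|\kappa|\mu_2>m(|\kappa|),\qquad \mu_1+s\mu_2\le m(s)\ \text{ for some } s\in(0,|\kappa|).\tag{9}
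$$

*For every $\kappa\in(-1,0)$ and $\boldsymbol\delta\ne0$, this occurs on an open set of atom numbers.*

*Proof.* If the two ellipsoids intersect, or one of them is empty, their union is star-shaped and is a ball. Otherwise it is a pair.

The first two conditions in Eq. (9) say that both ellipsoids are nonempty. By the theorem of the alternative for concave functions, $q_1$ and $q_1+|\kappa|q_2$ are nowhere both positive exactly when some convex combination of them is nowhere positive. This is the third condition.

If both clouds were pairs, we would have $q_1+sq_2\le0$ everywhere, both for some $s<|\kappa|$ and for some $s>1/|\kappa|$. The same inequality would then hold at $s=|\kappa|$, and $E_1'$ would be empty.

Finally, for $\boldsymbol\delta\ne0$ the function $m$ is strictly concave and $m(0)=0$. Raising its chord over $[0,|\kappa|]$ slightly gives a line $\mu_1+s\mu_2$ that satisfies Eq. (9) with strict inequalities and with $\mu_2>0$. These conditions define an open set of $\mu$. Its image is open because $N(\mu)$ is continuous and injective there. ∎

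In the split state, $E_1'$ lies inside $C_2$. Species 2 holds part of species 1 away from the rest, and the condensates overlap although $E_1$ and $E_2$ are disjoint.

### E. Examples

*A torus in the presence of sag.* Take $\kappa=1/2$, $(a_1,a_2,a_3)=(6,6,1)$ and $\boldsymbol\delta=(0,0,2)$. For $\lambda=3$ and $\tau=1$, Eq. (7) gives $\mu=(2,12)$. Then

$$
C_1=\{x^2+y^2+z^2<2,\quad 4(x^2+y^2)>(z+2)^2\}.
$$

This is a solid torus, in agreement with $p=2$.

*A split cloud in proportional traps.* Take $a_j=1$, $|\boldsymbol\delta|=1$, $\kappa=-1/2$ and $\mu=(1/50,\,2/3)$. Here $m(s)=s/(1+s)$, and Eq. (9) holds with $s=1/4$. This ground state lies within the setting of Ref. [9] but is not among the configurations listed there.

*The shell boundary in proportional traps.* Let $0<\kappa<1$, $a_j=a>1/\kappa$ and $\boldsymbol\delta\neq0$. The shell is punctured on the curve $\tau=0$, $1/\kappa\le\lambda<a$. Appendix A gives this curve in closed form:

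$$
N_1=\frac{8\pi R^5}{15}\Big[1-\frac{\kappa\,[\phi(\kappa)-\phi(1/\kappa)]}{1-\kappa^2}\Big],\qquad
N_2=\frac{8\pi R^5}{15}\,\frac{\phi(\kappa)-\kappa^2\phi(1/\kappa)}{1-\kappa^2},\tag{10}
$$

where $R=a|\boldsymbol\delta|/(a-\lambda)$ and $\phi(c)=(\lambda-c)^5/(a-c)^4$. Setting $\lambda=1/\kappa$ gives $\nu_3$, the threshold atom number for a shell.

*Rb-Cs.* Let Rb be species 1. The frequencies and scattering lengths quoted in Ref. [4] give $\kappa>1$ and $(a_1,a_2,a_3)\approx(1.76,\,1.76,\,1.55)$. By Eq. (8), for any offset between the traps, the Rb cloud can be a ball, a shell or a torus, but never a pair. The Cs cloud is always a ball.

The divided Rb cloud found numerically in Ref. [4], at about $10^4$ atoms, is thus not a TF shape. At such sizes the interface energy, neglected here, can change the geometry [12].

## IV. Conclusions

We have classified the TF ground states of two condensates in arbitrary harmonic traps. Only four shapes occur, and apart from one conical borderline only one of the two clouds can differ from a ball. For repulsive mixtures, Eq. (8) selects the allowed shapes and Theorem 2 locates them in the plane of atom numbers. For attractive mixtures, Eq. (9) describes an additional split state.

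These statements are exact within the TF approximation. For miscible mixtures, Appendix B shows that the cavity, the handle and the splitting persist in the GP ground state at large atom numbers. We do not treat the interface tension of immiscible mixtures.

## Appendix A: Normalization integrals

### 1. Monotonicity along the half-lines

Let $\kappa>0$ and $\lambda\in J_p$. Write $\mathbf x=\mathbf x(\lambda)+s\boldsymbol\omega$, with $s>0$ and $|\boldsymbol\omega|=1$. Equations (5) and (7) give

$$
q_1=\tau+bs-s^2,\qquad q_2=\lambda q_1-gs^2,
$$

where $b=-2\boldsymbol\omega\cdot\mathbf x(\lambda)$ and $g=\sum_j(a_j-\lambda)\omega_j^2$.

On $E_1$ we replace $s$ by the variable $h=q_1/s^2>0$. With $D=\sqrt{b^2+4(1+h)\tau}$, we have

$$
s=\frac{D+b}{2(1+h)},\qquad \Big|\frac{ds}{dh}\Big|=\frac{s^2}{D}.
$$

Since $f$ is homogeneous of degree one, $\rho_1=s^2f(h,\lambda h-g)$. Therefore

$$
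N_1(\lambda,\tau)=\int d\boldsymbol\omega\int_0^\infty dh\;\frac{f(h,\lambda h-g)}{64(1+h)^6}\,\frac{(D+b)^6}{D}.\tag{A1}
$$

Only $D$ depends on $\tau$, so

$$
\partial_\tau N_1=\int d\boldsymbol\omega\int_0^\infty dh\;\frac{f(h,\lambda h-g)}{32(1+h)^5}\,\frac{(D+b)^5(5D-b)}{D^3}.\tag{A2}
$$

Because $0\le f\le h$ and $|b|\le D$, the integrand of Eq. (A2) is nonnegative and at most $6hD^3/(1+h)^5$. This justifies the differentiation, including the one-sided derivative at $\tau=0$.

Since $\lambda<a_1$, we have $g>0$ on a nonempty open set of directions that is symmetric under $\boldsymbol\omega\to-\boldsymbol\omega$. For these directions $f>0$ at small $h$. Hence $\partial_\tau N_1>0$ for $\tau>0$, and also for $\tau=0$ if $\boldsymbol\delta\ne0$. Equation (A1) shows that $N_1\to\infty$ as $\tau\to\infty$.

### 2. Differentiability

Let $\mu$ be a state with $E_1\ne\emptyset$ and $\lambda_*>1/\bar\kappa$.

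For $\kappa<1$, the function $f$ is Lipschitz and is smooth away from the lines $q_1=0$, $q_2=\kappa q_1$ and $q_2=q_1/\kappa$. By Lemma 1, none of these equations holds identically in $\mathbf x$, so each defines a set of zero volume. Dominated convergence shows that $N_1$ is differentiable at $\mu$.

For $\kappa\ge1$, $N_1$ is the integral of $\max(\mu_1-V_1,0)$ over $\{V_1-V_2<\mu_1-\mu_2\}$. By Lemma 1 there is no pole with value 1. Thus $\nabla(V_1-V_2)\ne0$ on the part of the interface that lies in $\bar E_1$, and the coarea formula gives differentiability.

### 3. Proportional traps

Let $a_j=a$ and $\tau=0$, so that $E_1$ has radius $R=|\mathbf x(\lambda)|$. For $c\le\lambda$, Eq. (5) shows that $q_2-cq_1$ is positive on a ball of radius $R(\lambda-c)/(a-c)$ contained in $E_1$. Its integral over this ball is $8\pi R^5\phi(c)/15$.

Writing $z_+=\max(z,0)$, Eq. (3) becomes

$$
\rho_1=(q_1)_+-\frac{\kappa\,[(q_2-\kappa q_1)_+-(q_2-q_1/\kappa)_+]}{1-\kappa^2},\qquad
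\rho_2=\frac{(q_2-\kappa q_1)_+-\kappa^2(q_2-q_1/\kappa)_+}{1-\kappa^2}.
$$

Integration gives Eq. (10).

## Appendix B: The Gross-Pitaevskii limit

Let $|\kappa|<1$. Multiply both atom numbers by $\Lambda$ and the sag by $\Lambda^{1/5}$. After rescaling, Eq. (1) becomes

$$
-\varepsilon^2L_i\psi_i=(\mu_i^\varepsilon-V_i-\psi_i^2-\kappa\psi_{i'}^2)\psi_i,\qquad\int\psi_i^2=N_i ,
$$

where $\varepsilon^2=\Lambda^{-4/5}$ and $L_i$ is the Laplacian of a constant metric. The ground-state wave functions are smooth and positive and vanish at infinity.

We show by a standard comparison argument that $\psi_i^2\to\rho_i$ uniformly as $\varepsilon\to0$. Much finer estimates are known for radial planar traps [17].

A fixed trial state bounds the energy. Since $|\kappa|<1$, this also bounds $\mu^\varepsilon$ and $\int V_i\psi_i^2$. Take a subsequence with $\mu^\varepsilon\to\mu$, and let $\rho$ be given by Eq. (3), so that $\rho_i=(q_i-\kappa\rho_{i'})_+$. Set

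$$
d_i=\sup|\psi_i^2-\rho_i|,\qquad d=|\kappa|d_{i'}+|\mu^\varepsilon-\mu|,
$$

and fix $\eta>0$.

*Upper bound.* Choose a smooth, compactly supported $\sigma$ with $\rho_i\le\sigma\le\rho_i+\eta$, and let $\varphi=\sqrt{\sigma+d+\eta}$. Then $|L_i\varphi|\le M$, with $M$ independent of $d$. At a positive maximum of $\psi_i-\varphi$, the equation would give $-\varepsilon^2M\le-\eta^{3/2}$, which fails for small $\varepsilon$. Hence $\psi_i^2\le\rho_i+d+2\eta$.

*Lower bound.* Choose $\ell$ so that $q_i-\kappa\rho_{i'}$ varies by less than $\eta$ on every ball of radius $\ell$, in the metric of $L_i$, centered at a point $\mathbf x_0\in C_i$. Let $\chi$ be the lowest Dirichlet eigenfunction of this ball, normalized by $\chi(\mathbf x_0)=\max\chi=1$.

The largest multiple of $\chi$ lying below $\psi_i$ touches it at an interior point $\mathbf y$. There $-L_i\psi_i\le\pi^2\psi_i/\ell^2$, and so

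$$
\psi_i(\mathbf x_0)^2\ge\psi_i(\mathbf y)^2\ge\rho_i(\mathbf x_0)-\eta-d-\varepsilon^2\pi^2/\ell^2 .
$$

Together the two bounds give $d_i\le|\kappa|d_{i'}+2\eta+o(1)$ for both species, so $d_i\to0$. The bound on $\int V_i\psi_i^2$ then gives $\int\rho_i=N_i$. Hence $\rho$ is the unique TF ground state, and the whole family converges.

Finally, let $C_1\cong T_p$, and let $\Sigma\subset C_1$ be the sphere $S^{p-1}\times\{0\}$. For $0<t<\min_\Sigma\rho_1$ and small $\varepsilon$,

$$
\Sigma\subset\{\psi_1^2>t\}\subset C_1 .
$$

Since $\Sigma$ cannot be contracted in $C_1$, it cannot be contracted in the GP region $\{\psi_1^2>t\}$ either.
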